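\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand\g{{\mathfrak g}}
\newcommand\m{\mathfrak m}
\newcommand\z{\mathfrak z}
\newcommand\af{\mathfrak a}
\newcommand\bfr{\mathfrak b}
\newcommand\cf{\mathfrak c}
\newcommand\K{\mathbb K}
\newcommand\U{\mathcal U}
\newcommand\D{\mathcal D}
\newcommand\LL{\mathcal L}
\newcommand\Walg{\mathcal W}
\newcommand\Centr{\mathcal Z}
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\Orb{\mathbb O}
\newcommand\gr{\operatorname{gr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\Prim{\operatorname{Pr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\slf{\mathfrak{sl}}
\newcommand\gl{\mathfrak{gl}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
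\numberwithin{equation}{section}
\title[Ideals of W-algebras in type A]{An elementary proof of Losev's theorem on ideals of W-algebras in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give an elementary proof that a primitive ideal of a finite W-algebra of type $A$ is determined by the corresponding ideal of the enveloping algebra. The proof applies to every two-sided ideal with a central character and recovers the ideal by a formula.
\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $\K$ of characteristic $0$, a semisimple Lie algebra $\g$ over $\K$ and a nilpotent element $e\in\g$. Write $\U$ for the enveloping algebra of $\g$ and $\Centr$ for its center. Premet's finite W-algebra $\Walg$, \cite{Premet}, is the space of Whittaker vectors in a certain cyclic $\U$-module $Q$, and $Q$ is a $\U$-$\Walg$-bimodule. The definitions are recalled in Section \ref{SECTION_W}.

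In \cite{Wquant} Losev attached to each two-sided ideal $\I\subset\Walg$ a two-sided ideal $\I^\dagger\subset\U$. This restricts to a map between the sets $\Prim(\Walg),\Prim(\U)$ of primitive ideals. The map may fail to be injective, but for type $A$ he proved the following in \cite{typeA}.

\begin{Thm}\label{Thm:main}
For $\g=\slf_n$ and any $e$, the map $\bullet^\dagger:\Prim(\Walg)\rightarrow\Prim(\U)$ is injective.
\end{Thm}

We will obtain this from a stronger statement. Say that $\I$ {\it has a central character} if it contains the image of a maximal ideal of $\Centr$. All primitive ideals have this property.

\begin{Thm}\label{Thm:ideals}
Let $\g=\slf_n$ and let $\I\subset\Walg$ be a two-sided ideal with a central character. Then $Q\I=\I^\dagger Q$, and consequently $\I=\Walg\cap\I^\dagger Q$.
\end{Thm}

For primitive ideals of finite codimension, Theorem \ref{Thm:main} follows from the work of Brundan and Kleshchev, \cite{BK}. It also follows from \cite{HC}, Theorem 1.2.2, which recovers from $\I^\dagger$ any ideal $\I$ of finite codimension that is stable under the component group of the centralizer of $e$. The only proof of the full theorem known to us is that of \cite{typeA}. It counts primitive ideals, using formal quantum slices to reduce to the case of finite codimension for other nilpotent elements. Besides the result of \cite{HC}, it relies on the finiteness theorem of \cite{ES_appendix}, on the irreducibility of associated varieties, \cite{Ginzburg_irr}, and on the normality of orbit closures, \cite{KP}.

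None of these results is used here, and there are no completions. About $\Walg$ we need only the foundational facts listed in Subsection \ref{SUBSECTION_W}. The idea is as follows. Let $G=\GL_n$ and let $Y$ be the affine space with $\gr Q=\K[Y]$. Linear algebra identifies the action map $G\times Y\rightarrow\gl_n$ with the projection to $\gl_n$ from an open subset of $\gl_n\times\mathbb A^p$. Since $\I$ is two-sided, the ideal of $\K[G\times Y]$ generated by $\gr(Q\I)$ is stable under the partial derivatives along $\mathbb A^p$. By Taylor's formula it comes from $\gl_n$. A comparison of two filtrations on $\U/\I^\dagger$ then shows that it is generated by $\gr\I^\dagger$.

Several ingredients are borrowed. Studying $\Walg$ through a quantization of $T^*G$ is the approach of \cite{Wquant}. Deriving finite generation from sections over nilpotent orbits is a device from \cite{HC}, see also \cite{Ginzburg_HC}. Lemma \ref{Lem:chart} uses one of the good gradings of \cite{EK}, and its first step is a case of a theorem of Kostant and Lynch, \cite{Kostant}, \cite{Lynch}. Its second step is a variant of the block companion forms in \cite{Brunovsky}, \cite{MV}. We prove what we need of the last three.

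\section{W-algebras and the map between ideals}\label{SECTION_W}
\subsection{The Whittaker model}\label{SUBSECTION_W}
Identify $\g$ with $\g^*$ by a nondegenerate invariant form $(\cdot,\cdot)$. Include $e$ in an $\slf_2$-triple $(e,h,f)$ and let $\g(i)$ be the $i$-eigenspace of $\ad h$. Choose a subspace $\ell\subset\g(-1)$ that is lagrangian for the form $(e,[\cdot,\cdot])$. Put $\m=\ell\oplus\bigoplus_{i\leqslant-2}\g(i)$ and $M=\exp\m$. Set
$$\m_\chi=\{\xi-(e,\xi):\xi\in\m\},\qquad Q=\U/\U\m_\chi,\qquad \Walg=Q^M.$$
The product of $\U$ makes $\Walg$ an algebra and $Q$ a $\U$-$\Walg$-bimodule, and $\Centr$ maps to the center of $\Walg$. We also need the affine spaces $S=e+\z_\g(f)$ and $Y=e+\m^\perp$.

The Kazhdan filtration $F_\bullet\U$ is obtained by placing $\g(i)$ in degree $i+2$. It induces filtrations on $Q$ and $\Walg$, and $\gr\U=\K[\g]$. We use the following facts.
\begin{enumerate}
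\item[(W1)] The action map $M\times S\rightarrow Y$ is an isomorphism (\cite{GG}, Lemma 2.1).
\item[(W2)] We have $F_{-1}Q=0$, $\gr Q=\K[Y]$ and $\gr\Walg=\K[Y]^M$ (\cite{GG}, Sections 4 and 5).
\item[(W3)] For any $\Walg$-module $N$, the map $N\rightarrow Q\otimes_\Walg N$, $v\mapsto1\otimes v$, is injective (this is part of Skryabin's theorem, see the appendix to \cite{Premet} or \cite{GG}, Theorem 6.1).
\item[(W4)] For any $\Walg$-module $N$ we have $\Ann_\Walg(N)^\dagger=\Ann_\U(Q\otimes_\Walg N)$ (\cite{Wquant}, Theorem 1.2.2(ii)).
\end{enumerate}

\subsection{The map between ideals}\label{SUBSECTION_ideals}
Taking $N=\Walg/\I$ in (W4) and (W3), we get
\begin{equation}\label{eq:dagger}
\I^\dagger=\Ann_\U(Q/Q\I),\qquad \Walg\cap Q\I=\I.
\end{equation}
The first equality is all that we use about $\bullet^\dagger$, and the reader may take it as the definition. The second shows that in Theorem \ref{Thm:ideals} only $Q\I=\I^\dagger Q$ requires proof.

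Since $\gr\Walg$ is commutative and finitely generated, Quillen's lemma, \cite{Quillen}, says that $\Centr$ acts by scalars on every irreducible $\Walg$-module. So primitive ideals have central characters, and Theorem \ref{Thm:ideals} implies Theorem \ref{Thm:main}.

It is convenient to pass from $\slf_n$ to $\gl_n=\slf_n\oplus\K c$. This tensors $\U,\Centr,Q,\Walg$ with $\K[c]$ and multiplies $S,Y$ by a line, so (W1) and (W2) remain true. Replace $\I$ with $\I+c\Walg[c]$, which still has a central character. The module $Q/Q\I$ does not change, and the equality to be proved for $\slf_n$ is the reduction modulo $c$ of the one for $\gl_n$. So from now on $\g=\gl_n$, $G=\GL_n$, the form $(\cdot,\cdot)$ is a multiple of the trace form, and $\I^\dagger$ is given by (\ref{eq:dagger}). We write $g.y$ for the adjoint action.

\subsection{Differential operators}\label{SUBSECTION_D}
Let $\D$ be the algebra of differential operators on $G$, and view $\U$ as the subalgebra of left invariant operators. Then $\D=\K[G]\otimes\U$ is the space of regular maps $G\rightarrow\U$. Likewise $T^*G=G\times\g$.

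Define $F_d\D$ to be the span of the operators of order $\leqslant k$ and $\ad h$-weight $i$ with $2k+i\leqslant d$. Equivalently,
\begin{equation}\label{eq:filtr}
F_d\D=\bigoplus_i\K[G](i)\otimes F_{d-i}\U,
\end{equation}
where $\K[G](i)$ is the $i$-eigenspace of the vector field $h$. We have $\gr\D=\K[T^*G]$ and $[F_d\D,F_k\D]\subset F_{d+k-2}\D$, and the commutator induces the usual Poisson bracket.

For $u\in\U$ let $\Phi(u)\in\D$ be the map $g\mapsto g^{-1}.u$. This is the standard anti-isomorphism of $\U$ onto the algebra of right invariant operators. Thus $\Phi(uv)=\Phi(v)\Phi(u)$, and $\Phi(\U)$ commutes with $\U$.

Let $\U_\bullet$ be the PBW filtration with $\g$ placed in degree $2$. Since $\Phi(\U)$ commutes with $h$, we have $\Phi(\U_d)\subset F_d\D$. The associated graded map $\K[\g]\rightarrow\K[T^*G]$ is the pull-back under the moment map $(g,y)\mapsto g.y$.

\section{Proof of the main theorem}
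\subsection{Classical level}
Set $X=G\times Y\subset T^*G$ and $R=\K[X]$. Let $\mu:X\rightarrow\g$ be given by $\mu(g,y)=g.y$. The group $G$ acts on $X$ by left translations, and $\mu$ is equivariant. We write $A$ for $\K[\g]$ when it is mapped to $R$ by $\mu^*$. Type $A$ enters the proof only through the following lemma.

\begin{Lem}\label{Lem:chart}
There is an isomorphism of $A$-algebras $R\cong A[t_1,\ldots,t_p][\delta^{-1}]$ for some $p$ and some nonzero polynomial $\delta\in A[t_1,\ldots,t_p]$.
\end{Lem}
\begin{proof}
Decompose $\K^n$ into irreducible modules over $(e,h,f)$, of dimensions $n_1,\ldots,n_k$. Choose a weight basis $v_{i1},\ldots,v_{in_i}$ of the $i$th summand with $ev_{ij}=v_{i,j+1}$ for $j<n_i$. Put $\deg v_{ij}=j-n_i$, so that every Jordan chain ends in the top degree $0$. This gives a grading $\g=\bigoplus\g_d$ with $e\in\g_1$ and $f\in\g_{-1}$. Set $Y'=e+\g_{\leqslant0}$ and $M'=\exp\g_{<0}$.

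{\it Step 1. We may replace $Y$ with $Y'$.} The operator $e^{a+1}$ kills the vectors of degree $-a$ and is injective on those of smaller degree. So an element of $\g_{<0}$ commuting with $e$ is zero. Hence $\z_\g(e)\subset\g_{\geqslant0}$ and, taking orthogonal complements, $[\g,e]\supset\g_{>0}$. Both summands in $\g=[\g,e]\oplus\z_\g(f)$ are graded. Therefore $S\subset Y'$, and $\ad e$ maps $\g_{d-1}$ isomorphically onto a complement of $\z_\g(f)\cap\g_d$ in $\g_d$ for each $d\leqslant0$.

Conjugating $y\in Y'$ by $\exp\xi$, where $\xi\in\g_{d-1}$, adds $[\xi,e]$ to the component of degree $d$ and keeps the higher components. Treating $d=0,-1,\ldots$ in turn, we find a unique element of $M'$ that moves $y$ into $S$, and it depends polynomially on $y$. So $M'\times S\cong Y'$.

By (W1), the map $(g,m.s)\mapsto(gm,s,m)$ identifies $X$ with $G\times S\times M$, and $\mu$ becomes $(g,s,m)\mapsto g.s$. The same holds for $G\times Y'$ and $M'$. Since $Y,Y'$ have codimensions $\dim M,\dim M'$ in $\g$, both $M$ and $M'$ are affine spaces of dimension $\frac12(\dim\g-\dim S)$. Thus $X\cong G\times Y'$ as varieties over $\g$.

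{\it Step 2. Coordinates on $G\times Y'$.} Put $x=g.y$ and $u_{ij}=gv_{ij}$. The condition $y\in Y'$ does not restrict the vectors $yv_{in_i}$. So a point $(g,y)\in G\times Y'$ is the same thing as a matrix $x$ together with a basis $(u_{ij})$ of $\K^n$ such that
\begin{equation}\label{eq:recursion}
u_{i,j+1}=xu_{ij}-\sum_{\deg v_{ab}\leqslant\deg v_{ij}}c_{ij}^{ab}u_{ab}\qquad(j<n_i)
\end{equation}
for some scalars $c_{ij}^{ab}$, which are matrix entries of $y$. Let $t_1,\ldots,t_p$ be these scalars together with the coordinates of $u_{11},\ldots,u_{k1}$. For {\it arbitrary} $x$ and $t$, formula (\ref{eq:recursion}) defines all the vectors $u_{ij}$ by induction on the degree, as polynomials in $(x,t)$. The only remaining condition is that their determinant $\delta(x,t)$ be nonzero. So $(g,y)\mapsto(x,t)$ is an isomorphism onto the subset $\{\delta\neq0\}$ of $\g\times\mathbb A^p$.
\end{proof}

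We now regard $A$ as a subalgebra of $R$ and write $\partial_i=\partial/\partial t_i$. Let $P$ be the space of all $\varphi\in\K[\g]$ such that $\varphi|_Y$ is $M$-invariant. We view its elements as left invariant functions $(g,y)\mapsto\varphi(y)$ on $T^*G$.

\begin{Lem}\label{Lem:fields}
The vector fields $\{\varphi,\cdot\}$, $\varphi\in P$, are tangent to $X$, and their restrictions generate the $R$-module $\bigoplus_iR\partial_i$.
\end{Lem}
\begin{proof}
Fix $(g,y)\in X$. For $\xi\in\g$ let $\theta_\xi$ be the velocity at $s=0$ of the curve $(g\exp(s\xi),\exp(-s\xi).y)$. These vectors form the tangent space to the fiber of the moment map $T^*G\rightarrow\g$. The value of $\{\varphi,\cdot\}$ at $(g,y)$ is $\theta_\xi$ for $\xi=d_y\varphi$.

The vector $\theta_\xi$ is tangent to $X$ if and only if $[\xi,y]\in\m^\perp$, that is, $\xi\in[\m,y]^\perp$. By (W1), the differentials $d_y\varphi$, $\varphi\in P$, form exactly the space $[\m,y]^\perp$. So at every point of $X$ the values of our fields form $\ker d\mu$, which has the basis $\partial_1,\ldots,\partial_p$. It remains to apply Nakayama's lemma.
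\end{proof}

\begin{Prop}\label{Prop:descent}
Let $\bfr\subset R$ be an ideal that is stable under $G$ and all $\partial_i$ and contains the homogeneous elements of $A^G$ of positive degree. Put $\bfr_0=\bfr\cap A$ and $\bar A=A/\bfr_0$. Let $C\subset R/\bfr$ be an $A$-submodule that contains $\bar A$ and is killed by all $\partial_i$. Then
\begin{enumerate}
\item $\bfr=R\bfr_0$;
\item $C$ is a finitely generated $A$-module;
\item the ideal $\cf=\Ann_A(C/\bar A)$ satisfies $R\cf=R$.
\end{enumerate}
\end{Prop}
\begin{proof}
By Taylor's formula, an ideal of $A[t]$ stable under the $\partial_i$ contains the coefficients of each of its elements. Applied to $\bfr\cap A[t]$, this gives (1) and an inclusion $\bar A[t]\subset R/\bfr$.

For $c\in C$, apply the same remark to the ideal $\{q\in A[t]:qc\in\bar A[t]\}$. It is stable under the $\partial_i$ because $\partial_ic=0$, and it contains a power of $\delta$. If $a$ is a coefficient of that power, then $ac$ lies in $\bar A[t]$ and is killed by the $\partial_i$, so $ac\in\bar A$. Hence the annihilator of any element of $C/\bar A$ generates the unit ideal of $R$. In particular, (3) will follow from (2).

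The set $\Omega=\mu(X)$ is open and $G$-stable. An ideal of $A$ generates the unit ideal of $R$ if and only if it has no zeros on $\Omega$. So $C$ and $\bar A$ define the same sheaf on $\Omega$. Also, as $C$ lies in an $R$-module, no nonzero element of $C$ vanishes on $\Omega$. Thus $C$ embeds into $\Gamma(\Omega,\bar A)$, and it suffices to show that this $A$-module is finitely generated.

Since $G$ is connected, the associated primes of a finitely generated $G$-equivariant $A$-module are $G$-stable. The module $\bar A$ is supported on the nilpotent cone, where $G$ has finitely many orbits. Take the submodule killed by a maximal associated prime, pass to the quotient, and repeat. We get a finite filtration of $\bar A$ in which each factor is a torsion free $\K[\overline\Orb]$-module for some nilpotent orbit $\Orb$, and so embeds into a free one of finite rank. Since $\Gamma(\Omega,\cdot)$ is left exact, it is enough to consider $\Gamma(\Omega,\K[\overline\Orb])$. This module is either zero or contained in $\K[\Orb]$. Orbits have even dimension, so $\overline\Orb\setminus\Orb$ has codimension at least $2$ in $\overline\Orb$. Therefore $\K[\Orb]$ is the integral closure of $\K[\overline\Orb]$, which is finite over $A$.
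\end{proof}

\begin{Rem}
By Lemma \ref{Lem:chart} the nonempty fibers of $\mu$ are irreducible. The fiber over $x$ maps onto $S\cap G.x$, so this intersection is irreducible or empty for every $x$. This recovers Proposition 3.1 and Remark 3.2 of \cite{typeA}.
\end{Rem}

\subsection{Quantum level}
Let $\I$ be an ideal with a central character and put $\J=\I^\dagger$. We have $\J Q\subset Q\I$ and must prove equality. Below $\gr\J\subset A$ is taken for the filtration $\U_\bullet$, so $A$ is graded with $\g$ in degree $2$.

\smallskip
{\it Step 1. Two filtrations on $\U/\J$.} Let $\af\subset\U$ be the preimage of $Q\I$, a left ideal. Set
$$\LL=\D/\D\af=\K[G]\otimes(Q/Q\I).$$
By (\ref{eq:filtr}) and (W2), the quotient filtration satisfies $\bigcap_dF_d\LL=0$, and
$$\gr\LL=R/\bfr,\qquad\text{where }\ \bfr=\K[G]\otimes\gr(Q\I).$$
Define $\bfr_0$ and $\bar A$ as in Proposition \ref{Prop:descent}.

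By (\ref{eq:dagger}), $\J$ is the largest two-sided ideal in $\af$. A left ideal of $\U$ is two-sided if and only if it is $G$-stable, so $\J=\bigcap_{g\in G}g.\af=\Phi^{-1}(\D\af)$. Hence $\Phi$ embeds $B:=\U/\J$ into $\LL$, and $\gr\J\subset\bfr_0$. Put
$$B_d=B\cap F_d\LL,\qquad B'_d=(\U_d+\J)/\J,\qquad C=\bigoplus_dB_d/B_{d-1}\subset R/\bfr.$$
Then $B'_d\subset B_d$, and the image of $B'_d$ in $C$ is the degree $d$ part of $\bar A$. Right multiplication by $\Phi(\U)$ preserves $\D\af$, because $\Phi(\U)$ commutes with $\af$. So $\U_kB_d\subset B_{k+d}$, and $C$ is a graded $A$-submodule of $R/\bfr$ containing $\bar A$.

\smallskip
{\it Step 2. Proposition \ref{Prop:descent} applies to $\bfr$ and $C$.} Clearly $\bfr$ is $G$-stable. Since $\J$ contains a maximal ideal of $\Centr$, the homogeneous elements of $A^G$ of positive degree lie in $\gr\J\subset\bfr$.

The space $P$ is graded for the Kazhdan grading. Let $\varphi\in P$ have degree $k$. By (W2), $\varphi$ is the symbol of some $w\in F_k\U$ whose image in $Q$ lies in $\Walg$. Indeed, lift $\varphi|_Y$ to $F_k\Walg$, then to $F_k\U$, and correct the result by an element of $\U\m_\chi$. As $Q\I$ is a right $\Walg$-module, we have $\af w\subset\af$. So $\ad w$ preserves $\D\af$ and acts on $\LL$, sending $F_d\LL$ to $F_{d+k-2}\LL$. It kills $B$, because $w$ commutes with $\Phi(\U)$. Passing to symbols, we see that $\{\varphi,\cdot\}$ preserves $\bfr$ and kills $C$. By Lemma \ref{Lem:fields}, the same is true of every $\partial_i$.

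\smallskip
{\it Step 3. There is $r\geqslant1$ with $B_d\subset B'_{d+r}$ for all $d$.} By Proposition \ref{Prop:descent}(2), $C$ is generated by the symbols of finitely many elements $b_j\in B_{d_j}$. So the grading on $C$ is bounded below. Since $\bigcap_dB_d=0$, it follows that $B_d=0$ for $d\ll0$. Choose $r\geqslant1$ with $b_j\in B'_{d_j+r}$ for all $j$. Then
$$B_d=\sum_j\U_{d-d_j}b_j+B_{d-1}\subset B'_{d+r}+B_{d-1},$$
and the claim follows by induction on $d$.

\smallskip
{\it Step 4. We have $\bfr=R\gr\J$.} The ideal $\cf=\Ann_A(C/\bar A)$ is graded. If $a\in\U_k$ has its symbol in $\cf$, then $aB_d\subset B'_{d+k}+B_{d+k-1}$ for all $d$. Now let $a$ be a product of $r$ such elements, of total degree $k$. Applying the inclusion $r$ times and then using Step 3, we get
$$aB_d\subset B'_{d+k}+B_{d+k-r}=B'_{d+k}\qquad\text{for all }d.$$
Let $u\in\U_d$ have its symbol in $\bfr_0$. Then the image of $u$ in $B$ lies in $B_{d-1}$, so $au\in\U_{d+k-1}+\J$. This means that the product of the symbols of $a$ and $u$ lies in $\gr\J$. Hence $\cf^r\bfr_0\subset\gr\J$. By parts (1) and (3) of Proposition \ref{Prop:descent},
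$$\bfr=R\bfr_0=R\cf^r\bfr_0\subset R\gr\J\subset\bfr.$$

\smallskip
{\it Step 5. Conclusion.} The image of $\Phi(\J)\subset\K[G]\otimes\J$ in $\K[G]\otimes Q$ lies in $\K[G]\otimes\J Q$. Taking symbols and using Step 4, we get
$$\K[G]\otimes\gr(Q\I)=R\gr\J\subset\K[G]\otimes\gr(\J Q).$$
So the subspaces $\J Q\subset Q\I$ of $Q$ have the same associated graded. Since $F_{-1}Q=0$, they coincide. This proves Theorem \ref{Thm:ideals}, and with it Theorem \ref{Thm:main}.\qed

\end{document}
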